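\documentclass{article}
\usepackage{a4wide,amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{myproof}{{\it Proof:\/}}{\hspace*{1em}\hfill$\Box$\vskip 0.1in}
\newcommand{\Z}{\mathbb Z}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Reconstructing convex lattice sets from\\
their projections takes polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convex lattice set consists of all the integer points of a convex
polygon. We study its reconstruction from the numbers of points it has
on the lines of some given directions. Brunetti and Daurat gave a
polynomial time algorithm for the sets of directions that guarantee a
unique solution. For the horizontal and vertical directions, which do
not, Gerard gave one for so-called fat sets and left the general case
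open. We show that the problem is polynomial for every set of at least
two directions. In polynomial time we can also count the solutions and
find one of minimum weight.
\end{abstract}

\section{Introduction}

A few projections rarely determine a discrete object, so reconstruction
algorithms rely on prior knowledge of its shape. One of the most natural
assumptions is convexity. A finite set $S\subseteq\Z^2$ is called
\emph{convex} if $S=\conv(S)\cap\Z^2$.

We describe a direction by a linear form $f$ on $\Z^2$ with coprime
integer coefficients. The \emph{projection}, or X-ray, of $S$ in this
direction gives for every integer $c$ the count $|\{z\in S:f(z)=c\}|$.
In the \textsc{Convex Tomography Problem} we are given $k\geq2$ distinct
directions and a projection for each. A \emph{solution} is a convex set
with these projections. A projection is written as a list, running from
its first to its last positive count, together with the position of the
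first one. Zeros may occur in between. We denote by $n$ the length of
the longest list. For the two axis directions, the input is just the
row and column sums of a binary matrix.

Gardner and Gritzmann~\cite{GG97} proved that any seven directions, and
certain sets of four, determine every convex lattice set, while no three
directions do. Brunetti and Daurat~\cite{BD03,BD08} obtained polynomial
time algorithms for the sets of directions with this uniqueness
property. For row and column sums, polyominoes whose rows and columns
are intervals can be reconstructed in polynomial time by a reduction to
2-SAT~\cite{BDNP96,CD99}. True convexity is not a condition on pairs of
points, and it has resisted this method, see~\cite{DFRTV17,Ger19}. The
strongest result we know for these two directions is due to
Gerard~\cite{Ger22}. He reconstructs \emph{fat} convex sets, those whose
leftmost, rightmost, top and bottom points are in a favorable relative
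position, by finding a path in an acyclic graph. He leaves the other
sets open. We give a polynomial time algorithm for all convex lattice
sets and all sets of at least two directions.

Our construction resembles the NP-hardness proof of D\"urr, Gui\~nez and
Matamala for 3-color tomography~\cite{DGM09}. Their instance is a long
chain of blocks. The projections force \emph{translators} to hand a 0-1
vector from each block to the next, up to a monotone drift that must
eventually stop, and each block applies its own test to the vector. We
show that every instance of convex tomography is a chain of this kind.
The blocks are stretches of the boundary, the translators are the
projection lines, and the tests express convexity. In~\cite{DGM09} a
block can test any two coordinates of the vector, and this yields
hardness. Here the translators preserve or reverse the order of the
coordinates, and a test reads only consecutive ones. Hence all the
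tests can be run in a single sweep, however long the chain is.

Several ingredients come from earlier work. Guessing extreme points,
grouping points into switching components and writing a 2-SAT formula
follow~\cite{BDNP96,CD99,BD03}. The use of a path problem
follows~\cite{Ger22}, and Lemma~\ref{lem:patterns} is a geometric
relative of Proven\c{c}al's description of minimal non-convex
words~\cite{Pro11}. The new steps are the ordering of the switching
components and the locality of the tests in that order
(Lemmas~\ref{lem:order}, \ref{lem:transitive}, \ref{lem:sides}
and~\ref{lem:local}).

We begin with two standard facts. The \emph{implication graph} of a
2-SAT formula has the arcs $\neg\lambda\to\mu$ and $\neg\mu\to\lambda$
for each clause $\lambda\vee\mu$, where possibly $\lambda=\mu$.

\begin{lemma}[see \cite{APT79}] \label{lem:2sat}
Suppose that each of the literals $\ell,\ell'$ is true in some model of
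a 2-SAT formula, but that no model makes both true. Then the implication
graph has a path from $\ell$ to $\neg\ell'$. Every literal on this path
is true in some model and false in another.
\end{lemma}
\begin{myproof}
Let $C$ be the set of literals reachable from $\ell$ or from $\ell'$. If
$C$ contained no complementary pair, we could take any model, make all
of $C$ true, and still have a model. So $C$ contains a pair
$\lambda,\neg\lambda$. Since $\ell$ and $\ell'$ are each satisfiable,
one member of the pair, say $\lambda$, is reachable from $\ell$ and the
other from $\ell'$. By contraposition $\neg\ell'$ is reachable from
$\lambda$. The literals on the resulting path are true in a model of
$\ell$ and false in a model of $\ell'$.
\end{myproof}

\begin{lemma}[see \cite{AC75}] \label{lem:avoid}
Suppose we are given an acyclic digraph with a source, a sink, arc
weights and a list of forbidden paths. In polynomial time we can count
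the source-sink paths that have no forbidden path as a contiguous
subpath, and find a lightest one if there is any.
\end{lemma}
\begin{myproof}
Call a \emph{state} any one-vertex path and any prefix of a forbidden
path. Associate with a path its longest suffix that is a state. When an
arc is appended, the new state depends only on the old state and the
arc. A forbidden path ends at the current vertex exactly when it is a
suffix of the current state. After deleting such states we have an
acyclic digraph of polynomial size, and dynamic programming applies.
\end{myproof}

\section{The translators}

List the $k$ forms and their opposites as $f_0,\ldots,f_{2k-1}$ in
counterclockwise order. Indices are taken modulo $2k$, so
$f_{i+k}=-f_i$. Let $M_i$ be the largest value of $f_i$ that has a
positive count. Every solution lies in the polygon
\[
 B=\{z\in\mathbb R^2: f_i(z)\leq M_i \mbox{ for all } i\}
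\]
and meets every edge $E_i=\{z\in B:f_i(z)=M_i\}$. An edge may be a
single point. Since two forms determine a point, $B$ has at most $n^2$
lattice points, and at most $n$ of them lie on any projection line. If
$B$ has no interior, the only possible solution is $B\cap\Z^2$. We
therefore assume that $B$ has an interior and that each $E_i$ contains a
lattice point.

The edges $E_0,\ldots,E_{2k-1}$ go around $B$ counterclockwise. The
\emph{anchors} of a solution are the points $a_0,\ldots,a_{2k-1}$, where
$a_i$ is its first point on $E_i$. There are at most $n^{2k}$
possibilities. We fix one until Theorem~\ref{thm:main}.

Every solution with these anchors contains the lattice points of
$\conv\{a_0,\ldots,a_{2k-1}\}$. We call the other lattice points of $B$
\emph{sites}. They are partitioned into $2k$ \emph{corners}. The corner
$T_i$ consists of the lattice points of the triangle spanned by $a_i$,
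$a_{i+1}$ and the vertex $E_i\cap E_{i+1}$, except those on the
\emph{chord} $a_ia_{i+1}$. Inside $T_i$ we use the coordinates $x=-f_i$
and $y=f_{i+1}$. Then $a_i$ is a leftmost point of $B$, $a_{i+1}$ is a
topmost point, and every $s\in T_i$ lies above the chord and satisfies
\begin{equation} \label{eq:range}
 x(a_i)\leq x(s)<x(a_{i+1}),\qquad y(a_i)<y(s)\leq y(a_{i+1}).
\end{equation}

For $s,s'\in T_i$ we say that $s'$ \emph{covers} $s$ if $x(s')\leq x(s)$
and $y(s')\geq y(s)$. Any lattice point of $B$ that satisfies these two
inequalities for some $s\in T_i$ is itself in $T_i$. Two sites are
\emph{tied} if one covers the other. We say that $s$ \emph{precedes}
$s'$ in either of two cases: they are in the same corner with
$x(s)<x(s')$ and $y(s)<y(s')$, or $s\in T_i$ and $s'\in T_{i'}$ with
$0\leq i<i'<2k$. This relation is transitive, and two sites are tied
exactly when neither precedes the other. We also read it cyclically,
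with $T_0$ coming again after $T_{2k-1}$.

The \emph{first side} of $f_j$ is $T_j\cup\cdots\cup T_{j+k-1}$. The
other corners form its \emph{second side}.

\begin{lemma} \label{lem:lines}
Go around the corners starting with $T_j$. Of two untied sites on the
first side of $f_j$, the one met first has the larger value of $f_j$. On
the second side it has the smaller value.

Moreover, the lattice points of $B$ on a line $f_j=c$ can be numbered
consecutively as $z_1,\ldots,z_r$ so that the sites of the second side
form a prefix and those of the first side form a suffix. In the prefix
each site covers the later ones, and in the suffix it covers the earlier
ones.
\end{lemma}
\begin{myproof}
Let $T_i$ be on the first side. The form $-f_j$ lies in the cone spanned
by $f_{i+1}=y$ and $f_{i+k}=x$. So $-f_j=\alpha x+\beta y$ with
$\alpha,\beta\geq0$, where $\beta=0$ only for $i=j$, and $\alpha=0$ only
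for $i=j+k-1$. This proves the first claim for two sites of $T_i$. It
also gives $f_j(a_i)\geq f_j(a_{i+1})$ and, by (\ref{eq:range}),
\[
 f_j(a_i)\geq f_j(s)\geq f_j(a_{i+1})\qquad\mbox{for } s\in T_i.
\]
The left inequality is strict unless $i=j$, and the right one is strict
unless $i=j+k-1$. This proves the claim for sites in different corners.
The second side of $f_j$ is the first side of $-f_j$, so it behaves
symmetrically.

Let $e$ be the primitive vector with $f_j(e)=0$ and $f_{j+1}(e)>0$. Then
$f_l(e)\geq0$ for $j\leq l\leq j+k$. Hence if $s$ is on the first side
and $s+e\in B$, then $s+e$ is a site that covers $s$. The same holds
with $-e$ on the second side. It suffices to number the points in the
direction of $e$.
\end{myproof}

A \emph{draft} is a set obtained from $B\cap\Z^2$ by removing some
sites, in such a way that
\begin{enumerate}
\item every site that covers a removed site is removed,
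\item for each $i$, all lattice points of $E_i$ before $a_i$ are removed,
\item the remaining set has the given projections.
\end{enumerate}
If $s'$ covers $s$ in $T_i$, then $s$ lies in the triangle
$a_is'a_{i+1}$. So a solution with the chosen anchors satisfies the
first condition, and these solutions are exactly the convex drafts.

The drafts are the models of a 2-SAT formula $\Phi$ with a variable
``$s$ is removed'' for each site $s$. This is clear for the first two
conditions. For the third, consider a line with points $z_1,\ldots,z_r$
as in Lemma~\ref{lem:lines} and with count $w$. Let $L(i)$ state that
$i\leq0$ or that $z_i$ is a removed site of the second side. Let $R(i)$
state that $i>r$ or that $z_i$ is a removed site of the first side.
Under the first condition, the removed points of the line form a prefix
and a suffix. Exactly $w$ points remain if and only if
\begin{equation} \label{eq:translator}
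 L(i)\iff\neg R(i+w)\qquad\mbox{for all } i.
\end{equation}
Each side of (\ref{eq:translator}) is a literal or a constant, and only
$O(n)$ values of $i$ matter, since we may assume $w\leq r$. These
equivalences are our translators.

If $\Phi$ is unsatisfiable, we discard the anchors. Otherwise we fix a
draft $D_0$. A site is \emph{free} if some drafts contain it and others
do not. By (\ref{eq:translator}), a free site $s$ has a \emph{partner}
in each direction. This is a free site on the same line and on the other
side, which is removed exactly when $s$ is not. In each direction the
partner map is an involution.

A \emph{wire}, or switching component, is a connected component of the
partner relation over all directions. A draft either agrees with $D_0$
on a whole wire, or differs from it on the whole wire. In the second
case it \emph{flips} the wire. The \emph{height} $h(v)$ of a wire $v$ is
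the maximum of $f_0$ on $v$. It is attained on both sides of $f_0$.

A site \emph{avoids} a wire $v$ if it is tied to no site of $v$. For
such a site $s$, let $g_v(s)$ be the number of sites of $v$ that precede
$s$, taken modulo $|v|$. Let $c_j$ be the number of sites of $v$ in
$T_0\cup\cdots\cup T_{j-1}$, and let $\Gamma_v$ be the subgroup of
$\Z/|v|\Z$ generated by $2c_0,\ldots,2c_{k-1}$. We say that $s$ is
\emph{early} for $v$ if $g_v(s)\in\Gamma_v$, and \emph{late} otherwise.
Two wires are \emph{apart} if all sites of one avoid the other. By
Lemma~\ref{lem:lines}, such wires have different heights.

The next lemma says that the translators respect the order of the wires.

\begin{lemma} \label{lem:order}
If two tied sites $s,s'$ avoid $v$, then $g_v(s)=g_v(s')$. If the wires
$u$ and $v$ are apart, then the sites of $u$ are all early for $v$ when
$h(u)>h(v)$, and all late for $v$ when $h(u)<h(v)$.
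\end{lemma}
\begin{myproof}
If a site of $v$ preceded exactly one of $s,s'$, it would follow the
other. Then $s$ and $s'$ would not be tied. This proves the first claim.

Now let $s\in u$ be on the first side of $f_j$, and let $s'$ be its
partner in this direction. We use Lemma~\ref{lem:lines}. Going from the
start of $T_j$ to $s$, we pass exactly those sites of $v$ on the first
side where $f_j$ exceeds $f_j(s)$. Going from $s'$ on to the start of
$T_j$, we pass exactly those on the second side where $f_j$ exceeds
$f_j(s')=f_j(s)$. The partner map is a bijection between these two sets.
Hence
\[
 g_v(s)-c_j\equiv c_j-g_v(s')\pmod{|v|}.
\]
So the values of $g_v$ on $u$ form a single orbit of the group generated
by the reflections $g\mapsto2c_j-g$. As $c_0=0$, this orbit has the form
$\pm g+\Gamma_v$. Either it equals $\Gamma_v$, and then it contains $0$,
or it is disjoint from $\Gamma_v$.

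Finally, $g_v(s)\equiv0$ means that $s$ precedes all sites of $v$ or
follows all of them. By Lemma~\ref{lem:lines} for $j=0$, this happens
exactly when $f_0(s)>h(v)$. So the orbit contains $0$ if and only if
$h(u)>h(v)$.
\end{myproof}

A wire $u$ \emph{implies} a wire $v$ if every draft that flips $u$ also
flips $v$. Two wires are \emph{independent} if all four combinations of
flipping them or not occur in drafts. Since $D_0$ flips nothing, this
means that some draft flips both and neither implies the other.
Independent wires are apart, because a pair of tied sites gives a clause
that excludes one combination. We write $u\prec v$ if $u$ and $v$ are
independent and $h(u)>h(v)$. Thus for independent wires we have either
$u\prec v$ or $v\prec u$.

\begin{lemma} \label{lem:transitive}
If $u\prec v$ and $v\prec w$, then $u\prec w$.
\end{lemma}
\begin{myproof}
We have to show that $u$ and $w$ are independent. Otherwise there are a
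literal $\ell$ on a site of $u$ and a literal $\ell'$ on a site of $w$
that are never true together. Take the path from $\ell$ to $\neg\ell'$
given by Lemma~\ref{lem:2sat}. All its sites are free, and consecutive
ones are tied or are partners.

Suppose that all wires met by the path are apart from $v$. Then by
Lemma~\ref{lem:order}, its sites are all early or all late for $v$. This
is impossible, as the sites of $u$ are early and those of $w$ are late.

So some literal $\lambda$ on the path belongs to a wire that is not
apart from $v$, possibly $v$ itself. One combination of $\lambda$ with
the state of $v$ is then excluded. In other words, $\lambda$ or
$\neg\lambda$ forces the state of $v$. But $\ell$ forces $\lambda$, and
$\ell'$ forces $\neg\lambda$. Hence $u$ or $w$ is not independent of
$v$, a contradiction.
\end{myproof}

\section{The tests}

Fix a draft and a nonempty corner $T_i$, with its coordinates $x,y$.
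Every column of integer abscissa contains lattice points, at a constant
vertical spacing $\delta$. For an integer $x$ with
$x(a_i)\leq x\leq x(a_{i+1})$, let $t(x)$ be the ordinate of the highest
lattice point of column $x$ that lies on or below the chord, or is a
site of $T_i$ kept by the draft. The removed sites of $T_i$ in this
column are exactly those above $t(x)$.

A \emph{pattern} of this corner is a triple of lattice points
$q_1=(x_1,y_1)$, $p=(x_2,y_2)$, $q_3=(x_3,y_3)$ such that
\begin{itemize}
\item $x(a_i)\leq x_1<x_2<x_3\leq x(a_{i+1})$ and $y_1<y_2<y_3$,
\item $p$ is a site of $T_i$ that lies on or below the segment $q_1q_3$,
\item each of $q_1,q_3$ is a site of $T_i$, or is the highest lattice
point of its column on or below the chord.
\end{itemize}
A corner has $O(n^6)$ patterns. The draft \emph{shows} the pattern if
$t(x_1)=y_1$, $t(x_3)=y_3$, and for $x_1<x<x_3$ the point $(x,t(x))$ is
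the highest lattice point of its column strictly below the parallel to
$q_1q_3$ through $p$. In particular $p$ is then removed.

\begin{lemma} \label{lem:patterns}
A draft is convex if and only if it shows no pattern in any corner.
\end{lemma}
\begin{myproof}
Call $x_1<x_2<x_3$ a \emph{defect} of a corner if $(x_2,t(x_2)+\delta)$
lies on or below the segment from $(x_1,t(x_1))$ to $(x_3,t(x_3))$. We
first show that a draft $D$ is convex if and only if no corner has a
defect.

If $D$ is convex, the upper boundary $\varphi$ of $\conv(D)$ lies on or
above the chord and satisfies $t(x)\leq\varphi(x)<t(x)+\delta$. Since
$\varphi$ is concave, there is no defect. Conversely, suppose that $T_i$
has no defect. Then the least concave function $\psi\geq t$ satisfies
$\psi(x)<t(x)+\delta$ at integers $x$. It attains its maximum at
$x(a_{i+1})$, so it stays concave when extended by a constant to the
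right. The convex region $\{x\geq x(a_i),\ y\leq\psi(x)\}$ contains $D$
and no removed site of $T_i$. If this holds for every corner, then $D$
is convex.

A pattern that is shown is a defect. For the converse, take a defect
with $x_3-x_1$ minimal, and put $q_1=(x_1,t(x_1))$ and
$q_3=(x_3,t(x_3))$. For $x_1<x<x_3$, let $d(x)$ be the signed vertical
distance of $(x,t(x))$ below the segment $q_1q_3$. We may choose $x_2$
to maximize $d$. Then $p=(x_2,t(x_2)+\delta)$ lies at distance
$d(x_2)-\delta\geq0$ below the segment. If $d(x)\leq d(x_2)-\delta$ for
some $x$, then $x$ could replace $x_1$ or $x_3$ and give a shorter
defect. Hence
\[
 d(x_2)-\delta<d(x)\leq d(x_2)\qquad\mbox{for } x_1<x<x_3,
\]
which is the required description of $t$. The point $p$ is a removed
site, since it is above $t(x_2)$ and not higher than $a_{i+1}$. If
$y_1\geq y_2$, then $q_1$ would be a site covering $p$, and would be
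removed. So $y_1<y_2$, and therefore $y_2<y_3$.
\end{myproof}

Now fix a pattern. Its \emph{window} consists of all sites of its
corner, except those with $x<x_1$ and $y<y_2$, and those with $x>x_3$
and $y>y_2$. Whether a draft shows the pattern depends only on the
window. Moreover, all drafts that show it agree on the window. Indeed
the columns from $x_1$ to $x_3$ are prescribed. The sites of the window
further left cover $p$, so they are removed. Those further right are
covered by $q_3$, so they are kept.

A site outside the window either precedes $p$, and then it follows no
site of the window, or it follows $p$, and then it precedes no site of
the window. So if a wire $v$ has no site in the window, then $p$ avoids
$v$, and
\begin{equation} \label{eq:window}
 g_v(s)=g_v(p)\quad\mbox{for every site $s$ of the window that avoids } v.
\end{equation}
We call a wire \emph{inner} if it has a site in the window. Any other
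wire is \emph{left} if $p$ is late for it, and \emph{right} if $p$ is
early for it.

\begin{lemma} \label{lem:sides}
Let $u\prec v$. If $v$ is left, then $u$ is left. If $u$ is right, then
$v$ is right.
\end{lemma}
\begin{myproof}
By Lemma~\ref{lem:order}, the sites of $u$ are early for $v$, and the
sites of $v$ are late for $u$. So by (\ref{eq:window}), $u$ is not inner
when $v$ is left, and $v$ is not inner when $u$ is right.

It remains to consider the case where neither wire is inner, and to show
that $u$ is left or $v$ is right. Go around the corners starting at $p$.
Let $s$ be a site of $u\cup v$ such that no other site of $u\cup v$ is
met strictly before it. If $s\in v$, then no site of $u$ lies between
$p$ and $s$. So $g_u(p)=g_u(s)$, and $u$ is left. If $s\in u$, then in
the same way $g_v(p)=g_v(s)$, and $v$ is right.
\end{myproof}

\section{The reduction}

We now reduce the search for a convex draft to the path problem of
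Lemma~\ref{lem:avoid}. Choose one \emph{representative} in each class of
wires that imply each other. The digraph $G$ has the representatives as
vertices, with an arc from $u$ to $v$ whenever $u\prec v$. We add a
source $\sigma$ with arcs to all other vertices, and a sink $\tau$ with
arcs from all other vertices. Heights decrease along arcs, so $G$ is
acyclic. It can be computed by polynomially many satisfiability tests on
$\Phi$ with added unit clauses.

For a path $Q$ of $G$, let $D(Q)$ be obtained from $D_0$ by flipping
every wire that is implied by a wire of $Q$. The vertices $\sigma$ and
$\tau$ imply nothing.

\begin{lemma} \label{lem:bijection}
For every path $Q$, the set $D(Q)$ is a draft. Every draft equals $D(Q)$
for exactly one path $Q$ from $\sigma$ to $\tau$.
\end{lemma}
\begin{myproof}
By Lemma~\ref{lem:transitive}, the wires of $Q$ are pairwise
independent. So the set of wires flipped in $D(Q)$ is closed under
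implication, and any two of its members are flipped together in some
draft. Also $D_0$ flips nothing. It follows that on any two wires,
$D(Q)$ agrees with some draft. A clause of $\Phi$ involves at most two
sites, and all drafts agree on the sites that are not free. So $D(Q)$
satisfies every clause.

Given a draft, consider the flipped representatives that are implied by
no other flipped representative. They are pairwise independent, and they
imply exactly the flipped wires. Sorted by decreasing height, they give
a path $Q$ for which $D(Q)$ is the draft. This recipe applied to any
$D(Q)$ returns the wires of $Q$, which proves uniqueness.
\end{myproof}

For each pattern we regard $\sigma$ as left and $\tau$ as right. By
Lemma~\ref{lem:sides}, a path from $\sigma$ to $\tau$ consists of left
vertices, then inner vertices, then right vertices.

\begin{lemma} \label{lem:local}
Fix a pattern. Let $Q$ be a path from $\sigma$ to $\tau$, and let $Q'$
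be a subpath that goes from a left vertex $u$ to a right vertex $u'$.
Then $D(Q)$ and $D(Q')$ agree on the window.
\end{lemma}
\begin{myproof}
We must show that an inner wire $z$ implied by a wire $a$ of $Q$ is
implied by a wire of $Q'$. Suppose that $a$ comes before $u$, so that
$a\prec u$, and that $u$ does not imply $z$. Both $u$ and $z$ are
flipped in $D(Q)$. Moreover $z$ does not imply $u$, because $a$ does
not. Hence $u$ and $z$ are independent.

If $z\prec u$, then $z$ is left by Lemma~\ref{lem:sides}, although it is
inner. If $u\prec z$, then $a\prec z$ by Lemma~\ref{lem:transitive},
although $a$ implies $z$. So $u$ implies $z$. The case where $a$ comes
after $u'$ is symmetric.
\end{myproof}

We can now define the forbidden paths. For each pattern, let $A$ be the
set of inner representatives that have a site in the window where the
value prescribed by the pattern differs from $D_0$. For each left vertex
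$u$ and each right vertex $u'$, form the sequence
\begin{equation} \label{eq:forbidden}
 u,\ z_1,\ldots,z_r,\ u',
\end{equation}
where $z_1,\ldots,z_r$ are the members of $A$ implied by no other member
of $A\cup\{u,u'\}$, in order of decreasing height. We forbid this
sequence if it is a path $Q'$ of $G$ and $D(Q')$ shows the pattern. The
list has $O(kn^{10})$ members and can be computed in polynomial time.

\begin{theorem} \label{thm:main}
For every fixed $k\geq2$, the solutions of an instance of the
\textsc{Convex Tomography Problem} with $k$ directions can be counted in
polynomial time. If there is a solution, one can be found in polynomial
time.
\end{theorem}
\begin{myproof}
Fix the anchors, and let $Q$ be a path from $\sigma$ to $\tau$. We claim
that $D(Q)$ is convex if and only if $Q$ contains no forbidden subpath.

If $Q$ contains a forbidden subpath $Q'$, then $D(Q')$ shows the
corresponding pattern. By Lemma~\ref{lem:local} so does $D(Q)$, and by
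Lemma~\ref{lem:patterns} it is not convex.

Conversely, if $D(Q)$ is not convex, then it shows some pattern. Let $u$
be the last left vertex of $Q$, let $u'$ be its first right vertex, and
let $Q'$ be the subpath from $u$ to $u'$. By Lemma~\ref{lem:local},
$D(Q')$ shows the pattern too. It remains to see that $Q'$ is the
sequence~(\ref{eq:forbidden}). The set $A$ consists exactly of the inner
representatives flipped in $D(Q)$. The vertices strictly between $u$ and
$u'$ are inner, so they belong to $A$, and no other flipped
representative implies them. Any other member of $A$ is implied by a
vertex of $Q'$, again by Lemma~\ref{lem:local}, and this vertex lies in
$A\cup\{u,u'\}$. So $Q'$ is forbidden, which proves the claim.

By the claim and Lemma~\ref{lem:bijection}, the solutions with the
chosen anchors are in bijection with the paths from $\sigma$ to $\tau$
that have no forbidden subpath. Lemma~\ref{lem:avoid} counts these paths
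and finds one. Each solution has exactly one choice of anchors, so we
add up the results over the at most $n^{2k}$ choices.
\end{myproof}

In particular, we can decide in polynomial time whether a given convex
lattice set is determined, among convex lattice sets, by its row and
column sums.

\section{Related problems}

\subsection{An unbounded number of directions}

The exponent in Theorem~\ref{thm:main} grows with $k$ because of the
anchors. This can be avoided with the following theorem of Gardner and
Gritzmann~\cite{GG97}: two convex lattice sets in $\Z^2$ that have the
same projections in seven pairwise nonparallel lattice directions are
equal.

\begin{theorem} \label{thm:any}
The solutions of the \textsc{Convex Tomography Problem} can be counted,
and one can be found, in polynomial time even when the $k\geq2$
directions are part of the input.
\end{theorem}
\begin{myproof}
The algorithm of Theorem~\ref{thm:main} uses the forms only in
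polynomially many arithmetic operations. So for $k\leq7$ it is
polynomial in the size of the whole input. For $k>7$ we run it on seven
of the directions. It finds at most one set, which we check against the
other projections.
\end{myproof}

\subsection{Weights and prescribed points}

One may know in advance that certain points belong to the set and that
others do not, or one may want the solution closest to a given image.
Both are special cases of the following.

\begin{theorem}
Given an instance and an integer weight for every lattice point of $B$,
a solution of minimum total weight can be found in polynomial time, if
there is a solution.
\end{theorem}
\begin{myproof}
As in Theorem~\ref{thm:any}, we may assume that $k\leq7$. Fix the
anchors. Let $\omega(z)$ be the change in the weight of $D_0$ caused by
flipping the wire $z$. Give the arc from $u$ to $v$ the sum of
$\omega(z)$ over the wires $z$ that are implied by $v$ and not by $u$.

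The vertices of a path that imply a given wire $z$ are consecutive.
Indeed, suppose that $a\prec b\prec c$ lie on the path, and that $a$ and
$c$ imply $z$ while $b$ does not. As in the proof of
Lemma~\ref{lem:local}, $b$ and $z$ are independent. Then
Lemma~\ref{lem:transitive} gives $a\prec z$ or $z\prec c$, and both are
impossible.

So each flipped wire is counted exactly once, and the weight of a path
$Q$ from $\sigma$ to $\tau$ equals the weight of $D(Q)$ minus that of
$D_0$. We apply Lemma~\ref{lem:avoid} and keep the best result over all
choices of anchors.
\end{myproof}

We have not tried to optimize the degree of the polynomial. Our proof
relies on the cyclic order of a planar boundary, and it does not extend
to convex lattice sets in $\Z^3$.

\end{document}
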